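\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{maincor}[maintheo]{{\sc Corollary}}
\newtheorem{maindefn}[maintheo]{{\sc Definition}}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\D}{{\mathbf D}}
\newcommand{\X}{{\mathbf X_\Gamma}}
\newcommand{\ecal}{{\mathcal E}}
\newcommand{\hcal}{{\mathcal H}}
\newcommand{\lcal}{{\mathcal L}}
\newcommand{\rcal}{{\mathcal R}}
\newcommand{\scal}{{\mathcal S}}
\newcommand{\tcal}{{\mathcal T}}
\newcommand{\Lap}{\triangle}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[The intertwining operator as a Weyl symbol]
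{The Anantharaman--Zelditch intertwining operator as a Weyl symbol on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Anantharaman and Zelditch that an explicit operator $\lcal$ conjugates the Schr\"odinger group of a compact hyperbolic surface unitarily to its geodesic flow. We show that, along each geodesic and up to an elementary factor, $\lcal a$ is the ordinary Weyl symbol of a kernel on the real line. This kernel is obtained by integrating the kernel of $\Op(a)$ over pairs of horocycles. The identity between Wigner and Patterson--Sullivan distributions is then a linear change of variables in the plane, for small and large eigenvalues alike. Unitarity follows from explicit dual bases.
\end{abstract}

\maketitle

\section{Introduction}

On the real line, the Weyl calculus turns the Schr\"odinger evolution of operators into the free motion of symbols, with no error term. Anantharaman and Zelditch \cite{AZ2} found an analogue on a compact hyperbolic surface $\X=\Gamma\backslash\D$. They constructed two Hilbert spaces of symbols, $\hcal_W$ and $\hcal_{PS}$, and an integral operator $\lcal$ which maps the first unitarily onto the second and carries the Schr\"odinger evolution to the geodesic flow.

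In this note we prove their theorem (Theorem \ref{MAIN}) by reducing $\lcal$ to the Weyl calculus on the line (Theorem \ref{WEYL}). The reduction takes one Fourier inversion on $\R$. Besides elementary analysis and geometry, we use three classical facts: Helgason's boundary value theorem, which is already needed for the statement, the upper bound in Weyl's law, and the density of the $\Gamma$-orbits in the circle at infinity. We take definitions from \cite{AZ2}, but no results.

\subsection{Notation}
Let $\D$ be the Poincar\'e disc of curvature $-1$, with centre $o$, boundary circle $B$ and area element $dz$. Write $d(z)$ for the distance from $o$ to $z$. For $b\in B$ and $r\in\C$ put
\[
\la z,b\ra=\log\frac{1-|z|^2}{|z-b|^2},\qquad e_{r,b}(z)=e^{(\frac12+ir)\la z,b\ra}.
\]
Then $|\la z,b\ra|\le d(z)$ and $\Lap e_{r,b}=-(\frac14+r^2)e_{r,b}$. We identify $\D$ with the upper half-plane, $o$ corresponding to $i$. In $G=PSL(2,\R)$ let
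\[
a_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad
n_u=\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad
\bar n_u=\begin{pmatrix}1&0\\u&1\end{pmatrix}.
\]
An element $g\in G$ is viewed as the unit vector at $z=go$ whose geodesic runs from $b'=g\cdot0$ to $b=g\cdot\infty$, and we write $g=(z,b)$. The geodesic flow is $g\mapsto ga_t$. Let $g(b',b)$ be the vector on this geodesic which is based nearest to $o$. Then $(b',b,\tau)\mapsto g(b',b)a_\tau$ is a diffeomorphism from $\{b'\ne b\}\times\R$ onto $G$.

The group $\Gamma\subset G$ is discrete, cocompact and torsion-free. We write $\Pi f=\sum_{\gamma\in\Gamma}f\circ\gamma$, and fix $\chi\in C_c^\infty(\D)$ with $\Pi\chi=1$. Let $(\phi_j)_{j\ge0}$ be an orthonormal basis of $L^2(\X)$, with $\phi_0$ constant and
\[
\Lap\phi_j=-(\tfrac14+r_j^2)\phi_j,\qquad \nu_j=ir_j\in[0,\tfrac12]\cup i\R_+ .
\]
The transpose of an operator $L$ is denoted by $L_\sharp$.

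\subsection{Symbols, Wigner distributions and Patterson--Sullivan distributions}
In Zelditch's calculus \cite{Z}, the operator $\Op(a)$ with kernel $K_a$ has the symbol
\begin{equation}\label{SYMB}
a(z,b,r)=e_{r,b}(z)^{-1}\int_\D K_a(z,w)\,e_{r,b}(w)\,dw .
\end{equation}
Let $\scal$ be the space of symbols of the smooth kernels all of whose covariant derivatives are $O(e^{-N(d(z)+d(w))})$ for every $N$. This is the class $\scal_\infty^{\,\infty}$ of \cite{AZ2}. Its elements are entire in $r$. Let $\scal_\omega\subset\scal$ be defined by the further condition that, for every $N$,
\begin{equation}\label{OMEGA}
|a(z,b,r)|\le C_N\,e^{-N(|r|+d(z))}\qquad\text{when }|\im r|\le N .
\end{equation}
It contains the class $\scal_\omega^{\,\infty}$ of \cite{AZ2}.

For $a\in\scal$, the automorphic symbol $\Pi a$ is that of the kernel $\sum_\gamma K_a(\gamma z,\gamma w)$. The induced operator $\Op_\Gamma(\Pi a)$ on $\X$ has the smooth kernel $\sum_{\gamma,\gamma'}K_a(\gamma z,\gamma'w)$. Its matrix elements are the \emph{Wigner distributions}
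\begin{equation}\label{WDEF}
W_{jk}(a)=\la\Op_\Gamma(\Pi a)\phi_j,\phi_k\ra_{L^2(\X)}
=\iint_{\D\times\D}K_a(z,w)\,\phi_j(w)\,\overline{\phi_k(z)}\,dz\,dw .
\end{equation}
They are square-summable, since a smoothing operator on $\X$ is Hilbert--Schmidt.

Helgason's theorem \cite[Theorems 4.3 and 4.29]{He} says that, if $\frac12+ir\notin\{0,-1,-2,\dots\}$, every bounded solution of $\Lap\phi=-(\frac14+r^2)\phi$ on $\D$ equals $\int_Be_{r,b}\,T(db)$ for a unique distribution $T$ on $B$, its \emph{boundary value}. Put $r_k'=\overline{r_k}$ and write
\begin{equation}\label{BV}
\phi_j=\int_Be_{r_j,b}\,T_j(db),\qquad \overline{\phi_k}=\int_Be_{r'_k,b'}\,T'_k(db').
\end{equation}
Only $T_0'$ is left undetermined, because $\frac12+i\overline{r_0}=0$. We take $T'_0=\overline{\phi_0}\,db$, where $db$ is normalized arc length. With this choice one may also take $r'_0=r_0$. The proof covers both values of $r_0'$; we compare them in \S\ref{FURTHER}.

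For a function $f$ on $G\times\C$ and $b\ne b'$, set
\[
\rcal_{r,r'}f(b,b')=|b-b'|^{-(1+ir+ir')}\int_\R f\Big(g(b',b)a_\tau,\frac{r+r'}2\Big)e^{i(r-r')\tau}\,d\tau .
\]
The \emph{Patterson--Sullivan distributions}, written $PS_{\nu_j,-\nu_k}$ in \cite{AZ2}, are
\[
PS_{jk}(f)=(T_j\otimes T'_k)\big(\rcal_{r_j,r'_k}f\big).
\]
They are defined when the integrals converge absolutely and $\rcal_{r_j,r'_k}f$ extends smoothly to $B\times B$. We call $f$ \emph{admissible} if this holds for all $j,k$ and $\sum|PS_{jk}(f)|^2<\infty$.

Let $\tcal$ be the space of smooth functions $f(g,R)$, entire in $R$, which vanish for $g$ outside a compact set, and all of whose derivatives decrease rapidly in $R$ on horizontal strips, uniformly in $g$.

\begin{maindefn}\label{SPACES}
$\hcal_W$ is the Hausdorff completion of $\scal$ for $\|a\|^2=\sum|W_{jk}(a)|^2$, and $\hcal_{PS}$ is that of the admissible elements of $\tcal$ for $\|f\|^2=\sum|PS_{jk}(f)|^2$. Classes are denoted by $[a]$ and $[f]$.
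\end{maindefn}

These are the spaces of \cite[\S6.2]{AZ2}, with automorphic symbols $\Pi a,\Pi f$ represented by $a,f$; see \S\ref{FURTHER}.

\subsection{The intertwining operator and the two flows}
For $a\in\scal$, $g\in G$ and $R\in\C$, the operator of \cite[\S5.5]{AZ2} is\footnote{The factor $2^{1+2iR}/\pi$ is left out in the introduction of \cite{AZ2}. It is needed for $\lcal$ to be isometric.}
\begin{equation}\label{LDEF}
\lcal a(g,R)=\frac{2^{1+2iR}}\pi\int_{\R^3}(1+u^2)^{-(\frac12+iR)}\,
a\big(ga_{\tau-\frac12\log(1+u^2)}n_u,r\big)\,e^{2i(r-R)\tau}\,dr\,du\,d\tau .
\end{equation}
The quantum flow is $V^t_\Gamma[a]=[a^t]$, where $a^t\in\scal$ is any symbol such that
\begin{equation}\label{VDEF}
\Op_\Gamma(\Pi a^t)=e^{-it\Lap/2}\Op_\Gamma(\Pi a)\,e^{it\Lap/2}.
\end{equation}
The classical flow is $G^tf(g,R)=f(ga_{Rt},R)$. Small eigenvalues give non-real values of $R$, and for these the formula is read by analytic continuation. Let $\ecal$ be the space of entire functions which are $O(e^{-N|\tau|})$ on $|\im\tau|\le N$ for every $N$. We say that $f$ is \emph{analytic along the flow} if each function $\tau\mapsto f(ga_\tau,R)$ extends to an element of $\ecal$. Then $G^tf$ is defined on all of $G\times\C$.

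\subsection{Statement of results}
Given $a\in\scal$ and $g\in G$, define a kernel on the real line by
\begin{equation}\label{KAPPA}
\kappa_g(x,y)=e^{(y-x)/2}\iint_{\R^2}K_a(ga_x\bar n_uo,\;ga_yn_vo)\,du\,dv .
\end{equation}
The two horocycles in this integral are centred at the two ends of the geodesic of $g$, and cross it at the times $x$ and $y$. Our observation is that $\lcal a$ is the Weyl symbol of $\kappa_g$, up to a factor.

\begin{maintheo}\label{WEYL}
For $a\in\scal$ the integral \eqref{LDEF} converges absolutely, and
\[
\lcal a(ga_t,R)=2^{1+2iR}\int_\R\kappa_g\Big(t+\frac s2,\,t-\frac s2\Big)e^{-iRs}\,ds
\qquad(g\in G,\ t\in\R,\ R\in\C).
\]
\end{maintheo}

\begin{maincor}\label{WPS}
If $a\in\scal$, then $\lcal a$ is admissible and $PS_{jk}(\lcal a)=W_{jk}(a)$ for all $j,k$.
\end{maincor}

From this we deduce the main theorem of \cite{AZ2} (Theorems 4 and 8 there). Put $\omega_{jk}=(r_k^2-r_j^2)/2$, which is always real.

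\begin{maintheo}[Anantharaman--Zelditch]\label{MAIN}\leavevmode
\begin{enumerate}
\item The $W_{jk}$ form an orthonormal basis of $\hcal_W^*$, and the $PS_{jk}$ form one of $\hcal_{PS}^*$. In particular, every admissible $f$ defines a unique $[f]\in\hcal_{PS}$ with coefficients $PS_{jk}(f)$.
\item $V^t_\Gamma$ extends to a unitary operator on $\hcal_W$. Its transpose is unitary on $\hcal_W^*$, and $V^t_{\Gamma\sharp}W_{jk}=e^{it\omega_{jk}}W_{jk}$.
\item The map $[f]\mapsto[G^tf]$, for $f$ admissible and analytic along the flow, is well defined on a dense subspace of $\hcal_{PS}$ and extends to a unitary operator $G^t_\Gamma$.
\item The map $[a]\mapsto[\lcal a]$ extends to an isometric isomorphism $\lcal_\Gamma:\hcal_W\to\hcal_{PS}$. Its transpose is an isometric isomorphism $\hcal_{PS}^*\to\hcal_W^*$ taking $PS_{jk}$ to $W_{jk}$, and
\[
\lcal_\Gamma\circ V^t_\Gamma=G^t_\Gamma\circ\lcal_\Gamma\qquad\text{on all of }\hcal_W .
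\]
If $a\in\scal_\omega$, then $\lcal a$ is analytic along the flow, so that $\lcal_\Gamma V^t_\Gamma[a]=[G^t\lcal a]$.
\end{enumerate}
\end{maintheo}

\subsection{Relations to other work}
The operator $\lcal$, Corollary \ref{WPS}, and the idea of deducing the intertwining by comparing coefficients are due to Anantharaman and Zelditch. Their proof writes the Patterson--Sullivan distributions of the disc as products of two eigendistributions. It computes the effect of an auxiliary operator $L_\nu$ on these products through the Iwasawa decomposition, and obtains $\lcal$ from the $L_\nu$ by inverting a Radon--Fourier transform. It then establishes the intertwining on the disc, using Schwartz spaces of $L^p$ type, and finally passes to the quotient and to non-real parameters. Theorem \ref{WEYL} replaces this chain. We also spell out a point left implicit there: $\lcal_\Gamma a$ is specified by its coefficients, and one has to know that these belong to an element of the completion $\hcal_{PS}$. This is the role of Lemma \ref{DUAL}.

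The exact formula involving $L_\nu$ was first proved by direct computation in \cite{AZ1}, and extended to rank one and to off-diagonal elements by Hilgert and Schr\"oder \cite{HS}. Recognizing the weight as a product of two plane waves, as we do in \eqref{WEIGHT}, comes from that computation. The use of horocycle integrals to turn $\Lap+\frac14$ into $d^2/dx^2$ is classical (Helgason \cite{He2}, Lax and Phillips \cite{LP}), and \eqref{SLICE} is the corresponding Fourier slice identity. The change of variables in \S\ref{COR} is standard in the Weyl calculus \cite{Fo}. We have not found Theorem \ref{WEYL} in the literature.

Later work on Patterson--Sullivan distributions \cite{HHS,GHW,DP} concerns their high-frequency behaviour and their relation to Ruelle resonances. The intertwining theorem motivates \cite{GH}, and is compared with different constructions in \cite{Fa,Han}. We know of no earlier proof of it other than the original one.

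\section{Coordinates and boundary values}

\subsection{Busemann functions along a geodesic}
We use the cocycle identity
\begin{equation}\label{COC}
\la gz,gb\ra=\la z,b\ra+\la go,gb\ra\qquad(g\in G).
\end{equation}
Fix $g\in G$ with endpoints $b',b$, and give $z$ the half-plane coordinate $\zeta=g^{-1}z$. The two Busemann functions which vanish at $go$ are
\[
\beta(z)=\la z,b\ra-\la go,b\ra=\log\im\zeta,\qquad
\beta'(z)=\la z,b'\ra-\la go,b'\ra=\log\im(-1/\zeta).
\]
If $g=g(b',b)$, then $e^{\la go,b\ra}=e^{\la go,b'\ra}=2/|b-b'|$. Indeed, after a rotation the endpoints are $e^{\pm i\theta}$ with $0<\theta\le\frac\pi2$. Then $go=\cos\theta/(1+\sin\theta)$, and the Poisson kernel at this point is $1/\sin\theta$. So for $g=g(b',b)$,
\begin{equation}\label{WAVES}
e_{r,b}(w)\,e_{r',b'}(z)=\Big(\frac2{|b-b'|}\Big)^{1+ir+ir'}e^{(\frac12+ir)\beta(w)+(\frac12+ir')\beta'(z)} .
\end{equation}

\subsection{Supports of boundary values}\label{SUPP}
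Let $T$ be the boundary value of a $\Gamma$-invariant eigenfunction $\phi\ne0$, for a parameter $r$ allowed in Helgason's theorem. For $\gamma\in\Gamma$ and $\psi\in C^\infty(B)$ put $\pi_r(\gamma)\psi(b)=\psi(\gamma b)/e_{r,\gamma b}(\gamma o)$. By \eqref{COC}, $\pi_r(\gamma)$ takes $b\mapsto e_{r,b}(\gamma z)$ to $b\mapsto e_{r,b}(z)$. Hence $T\circ\pi_r(\gamma)$ also represents $\phi$, and by uniqueness
\begin{equation}\label{EQUIV}
T\circ\pi_r(\gamma)=T .
\end{equation}
The support of $T$ is thus closed, nonempty and $\Gamma$-invariant. Every orbit of a cocompact Fuchsian group is dense in $B$, so \emph{the support of $T$ is all of $B$}. The same is evidently true of $T_0'$.

\section{The intertwining operator on the universal cover}

\subsection{Proof of Theorem \ref{WEYL}}
Since $\kappa_{ga_t}(x,y)=\kappa_g(x+t,y+t)$, we may take $t=0$.

The point $w=ga_yn_vo$ has $\zeta=e^y(v+i)$. So $\beta(w)=y$, $dw=dy\,dv$, and
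\[
\cosh d(go,w)=\tfrac12\big(e^{-y}+e^y(1+v^2)\big)\ge\max\big(\cosh y,\sqrt{1+v^2}\,\big).
\]
The point $z=ga_x\bar n_uo$ has $-1/\zeta=e^{-x}(-u+i)$. So $\beta'(z)=-x$, $dz=dx\,du$, and the same lower bound holds with $x,u$ in place of $y,v$. It follows that $\kappa_g$ is continuous and $O(e^{-N(|x|+|y|)})$ for every $N$, and that for all $r,r'\in\C$
\begin{equation}\label{SLICE}
\begin{split}
M(r,r')&:=\iint K_a(z,w)\,e^{(\frac12+ir)\beta(w)+(\frac12+ir')\beta'(z)}\,dz\,dw\\
&\phantom{:}=\iint\kappa_g(x,y)\,e^{iry-ir'x}\,dx\,dy .
\end{split}
\end{equation}

Now consider \eqref{LDEF}, and put $\ell=\frac12\log(1+u^2)$. We have $ga_{\tau-\ell}n_u=(z,b)$, where $z$ has the coordinate $\zeta=e^{\tau-\ell}(u+i)$, of modulus $e^\tau$. Thus $\beta(z)=\tau-\ell$, $\beta'(z)=-\tau-\ell$ and $dz=du\,d\tau$. The weight in \eqref{LDEF} is therefore
\begin{equation}\label{WEIGHT}
(1+u^2)^{-(\frac12+iR)}e^{2i(r-R)\tau}=e^{(\frac12+ir)\beta(z)+(\frac12+i(2R-r))\beta'(z)} .
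\end{equation}
For real $r$ this is $O(e^{Cd(z)})$, uniformly in $r$. One integration by parts with $\Lap_w$ in \eqref{SYMB} gives $|a(z,b,r)|\le C_N(1+r^2)^{-1}e^{-Nd(z)}$ for real $r$. So \eqref{LDEF} converges absolutely.

By \eqref{SYMB} we have $a(z,b,r)e^{(\frac12+ir)\beta(z)}=\int K_a(z,w)e^{(\frac12+ir)\beta(w)}dw$. Integrating first in $z$, we obtain
\[
\lcal a(g,R)=\frac{2^{1+2iR}}\pi\int_\R M(r,2R-r)\,dr,
\]
with an integrable integrand. By \eqref{SLICE}, $M(r,2R-r)=\int e^{irp}q(p)\,dp$, where
\[
q(p)=\int_\R\kappa_g(x,p-x)\,e^{-2iRx}\,dx
\]
is continuous and integrable. Fourier inversion gives $\int M(r,2R-r)\,dr=2\pi q(0)$, and the substitution $x=s/2$ gives the theorem. \qed

\subsection{Proof of Corollary \ref{WPS}}\label{COR}
Let $r,r'\in\C$, $R=\frac{r+r'}2$ and $g=g(b',b)$. The substitution $x=\tau+\frac s2$, $y=\tau-\frac s2$ preserves area and turns $(r-r')\tau-Rs$ into $ry-r'x$. So Theorem \ref{WEYL} and \eqref{SLICE} give
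\[
\int_\R\lcal a(ga_\tau,R)\,e^{i(r-r')\tau}\,d\tau=2^{1+ir+ir'}M(r,r'),
\]
all integrals being absolutely convergent. In view of \eqref{WAVES} and \eqref{SYMB}, this says that
\begin{equation}\label{KEY}
\begin{split}
\rcal_{r,r'}\lcal a\,(b,b')&=\iint K_a(z,w)\,e_{r,b}(w)\,e_{r',b'}(z)\,dz\,dw\\
&=\int a(z,b,r)\,e_{r,b}(z)\,e_{r',b'}(z)\,dz .
\end{split}
\end{equation}
Each $b$-derivative of $e_{r,b}(w)$ grows at most exponentially in $d(w)$. The double integral therefore converges in $C^\infty(B\times B)$, diagonal included. We may thus take $(r,r')=(r_j,r'_k)$ and apply $T_j\otimes T'_k$ under the integral sign. By \eqref{BV}, the result is \eqref{WDEF}. \qed

\begin{rem}
The version on the disc \cite[Theorem 7]{AZ2} can also be read off from \eqref{KEY}, although we do not need it. For real $r,r'$ the double integral is the Helgason--Fourier transform of $K_a$ in both variables, so its Plancherel norm is the Hilbert--Schmidt norm of $\Op(a)$. Conjugation by the Schr\"odinger group multiplies it by $e^{it(r'^2-r^2)/2}$, and $G^t$ multiplies $\rcal_{r,r'}f$ by the same factor.
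\end{rem}

\section{Intertwining on a compact quotient}

\subsection{Complex times}
Write $\widehat F(\sigma)=\int_\R F(\tau)e^{i\sigma\tau}d\tau$. For $F\in\ecal$, Cauchy's theorem gives
\begin{equation}\label{SHIFT}
\int_\R F(\tau+c)\,e^{i\sigma\tau}\,d\tau=e^{-i\sigma c}\,\widehat F(\sigma)\qquad(c,\sigma\in\C).
\end{equation}
Taking $c=\pm iN$ shows that $\widehat F\in\ecal$. By inversion, the Fourier transform is a bijection of $\ecal$. Taking $c=\frac{r+r'}2t$ and $\sigma=r-r'$ shows that, if $f$ is analytic along the flow,
\begin{equation}\label{FLOW}
\rcal_{r,r'}(G^tf)=e^{it(r'^2-r^2)/2}\,\rcal_{r,r'}f .
\end{equation}

\subsection{A basis dual to the Patterson--Sullivan distributions}

\begin{lem}\label{DUAL}
For each $(m,n)$ there is an $f\in\tcal$ with $PS_{jk}(f)=\delta_{jm}\delta_{kn}$ for all $j,k$. There is also an admissible function with these coefficients which is analytic along the flow.
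\end{lem}

\begin{proof}
Put $R_{jk}=(r_j+r'_k)/2$ and $R_0=R_{mn}$. Fix disjoint open arcs $I,I'\subset B$. We take
\[
f\big(g(b',b)a_\tau,R\big)=|b-b'|^{1+2iR_0}\,h(R)\,F(\tau)\,\psi(b)\,\psi'(b'),
\]
with $\psi\in C_c^\infty(I)$ and $\psi'\in C_c^\infty(I')$, and choose the factors in turn.

\emph{The factor $h$ selects $r_j+r_k'$.} The numbers $r_j,r'_k$ have nonnegative real parts and bounded imaginary parts. Weyl's bound $\#\{j:|r_j|\le\rho\}=O(\rho^2)$ then gives $\#\{(j,k):|R_{jk}|\le\rho\}=O(\rho^4)$ as $\rho\to\infty$. Hence the product in
\[
h(R)=e^{-(R-R_0)^6}\prod_{R_{jk}\ne R_0}\Big(1-\Big(\frac{R-R_0}{R_{jk}-R_0}\Big)^5\Big)
\]
converges and is bounded by $e^{C|R-R_0|^5}$. So $h\in\ecal$, $h(R_0)=1$, and $PS_{jk}(f)=0$ whenever $R_{jk}\ne R_0$. For the finitely many remaining pairs,
\[
PS_{jk}(f)=\widehat F(r_j-r'_k)\,T_j(\psi)\,T'_k(\psi').
\]

\emph{The factor $F$ selects $r_j-r_k'$.} Choose $F$ so that $\widehat F$ equals $1$ at $r_m-r'_n$ and $0$ at the other values which $r_j-r'_k$ takes on these pairs. This is possible with $F\in C_c^\infty(\R)$, because distinct exponentials are linearly independent. It is also possible with $F\in\ecal$, by taking for $\widehat F$ a polynomial times a Gaussian. The two choices give the two functions of the statement. Only the pairs with $r_j=r_m$ and $r'_k=r'_n$ are now left.

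\emph{The factors $\psi,\psi'$ select the eigenfunctions.} By \S\ref{SUPP}, no nontrivial combination of the $T_j$ with $r_j=r_m$ vanishes on $I$. So there is a $\psi\in C_c^\infty(I)$ with $T_j(\psi)=\delta_{jm}$ for these $j$. We choose $\psi'$ in the same way.
\end{proof}

\subsection{Proof of Theorem \ref{MAIN}}
(1) By construction, the maps $[a]\mapsto(W_{jk}(a))$ and $[f]\mapsto(PS_{jk}(f))$ extend to isometries of $\hcal_W$ and $\hcal_{PS}$ onto closed subspaces of $\ell^2$. Every operator on $\X$ with a smooth kernel $Q$ has the form $\Op_\Gamma(\Pi a)$ with $a\in\scal$: take $K_a(z,w)=\chi(z)\chi(w)Q(z,w)$. The choice $Q(z,w)=\phi_n(z)\overline{\phi_m(w)}$ gives $W_{jk}(a)=\delta_{jm}\delta_{kn}$. Together with Lemma \ref{DUAL}, this shows that both isometries are onto $\ell^2$, which proves (1). From now on we use them to identify both spaces with $\ell^2$.

(2) The right side of \eqref{VDEF} has a smooth kernel, so $a^t$ exists. Its matrix elements are $W_{jk}(a^t)=e^{it\omega_{jk}}W_{jk}(a)$. Thus $V^t_\Gamma$ is multiplication by $(e^{it\omega_{jk}})$ on $\ell^2$.

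(3) Let $f$ be admissible and analytic along the flow. Since $(r_k')^2=r_k^2$, formula \eqref{FLOW} shows that $G^tf$ is admissible, with $PS_{jk}(G^tf)=e^{it\omega_{jk}}PS_{jk}(f)$. The classes of such $f$ are dense by Lemma \ref{DUAL}. Thus $G^t_\Gamma$ is also multiplication by $(e^{it\omega_{jk}})$.

(4) By Corollary \ref{WPS}, $\lcal_\Gamma$ is the identity of $\ell^2$. This proves everything except the last assertion. Let $a\in\scal_\omega$ and $F(\tau)=\lcal a(g(b',b)a_\tau,R)$. By Theorem \ref{WEYL}, $F$ is continuous and integrable. By \eqref{KEY},
\[
\widehat F(\sigma)=|b-b'|^{1+2iR}\int_\D a\big(z,b,R+\tfrac\sigma2\big)\,e_{R+\frac\sigma2,b}(z)\,e_{R-\frac\sigma2,b'}(z)\,dz .
\]
Since $|e_{r,b}(z)|\le e^{(\frac12+|\im r|)d(z)}$, the bound \eqref{OMEGA} gives $\widehat F\in\ecal$. Hence $F\in\ecal$. \qed

\section{Further discussion of the Hilbert spaces}\label{FURTHER}

We finish by comparing our conventions with those of \cite[\S6.2]{AZ2}. Nothing in this section was used above.

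\subsection{Automorphic symbols}
By \eqref{WDEF}, the class $[a]$ depends only on $\Pi a$, so $\hcal_W$ is the completion of $\Pi\scal$. For $\hcal_{PS}$, take $w=z$ on the geodesic in \eqref{WAVES}. This shows that $\rcal_{r,r'}f(b,b')$ is the integral of
\[
2^{-(1+ir+ir')}f\big(z,b,\tfrac{r+r'}2\big)\,e_{r,b}(z)\,e_{r',b'}(z)
\]
along the geodesic from $b'$ to $b$. By \eqref{COC} we get $\rcal_{r,r'}(f\circ\gamma)=(\pi_r(\gamma)\otimes\pi_{r'}(\gamma))\rcal_{r,r'}f$, so \eqref{EQUIV} makes $PS_{jk}$ invariant under $\Gamma$. For $f\in\tcal$ it follows that
\[
PS_{jk}(f)=\sum_\gamma PS_{jk}\big(f\cdot(\chi\circ\gamma^{-1})\big)=PS_{jk}(\chi\,\Pi f),
\]
and the right side is the functional $PS^\Gamma_{\nu_j,-\nu_k}(\Pi f)$ of \cite{AZ2}.

There is one exception. If $k=0$ and $r'_0=\overline{r_0}$, as in a literal reading of \cite{AZ2}, then \eqref{EQUIV} fails for $T'_0$, because $db$ is not $\Gamma$-invariant. In that case $PS_{j0}$ is to be regarded as a functional of $f$ itself. With $r'_0=r_0$ there is no exception, and $\hcal_{PS}$ is a completion of automorphic symbols. This is why we allowed both values.

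\subsection{Finiteness of the norm on $\tcal$}
The definition of $\hcal_{PS}$ in \cite{AZ2} presupposes that every $f\in\tcal$ has finite norm, so the word ``admissible'' in Definition \ref{SPACES} does not change the space. Finiteness is checked in \cite[\S7]{AZ2}, after the main theorem, using polynomial bounds on the boundary values derived from Otal's theorem \cite{O}. Our proof needs no such bounds, since the functions of Lemma \ref{DUAL} already span a dense subspace of $\ell^2$.

\subsection{The quantum flow}
In \cite[\S6.2]{AZ2}, $V^t_\Gamma$ is described both by \eqref{VDEF} and by periodizing the evolution on the disc. Relation \eqref{VDEF} alone determines $V^t_\Gamma$ on $\hcal_W$. By using only this relation, we avoid any need for $\scal$ to be stable under the evolution on the disc, whose multiplier $e^{-itr^2/2}$ grows exponentially along non-real horizontal lines.

\end{document}
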